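\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Dp}{\mathcal D_+}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp Sobolev constants are monotone in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a conservative Dirichlet form on a probability space, and let $A_p$
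be the optimal constant in
\[
 \frac{\|f\|_p^2-\|f\|_2^2}{p-2}\leq A_p\,\E(f),
\]
read as the logarithmic Sobolev inequality at $p=2$ and as the Onofri
inequality at $p=\infty$. We prove that
\[
 A_p\leq A_q,\qquad 1\leq p\leq q\leq\infty.
\]
Thus a Sobolev or Onofri inequality implies the logarithmic Sobolev
inequality, and every other inequality of lower exponent, with no loss in the
constant. No curvature or locality assumption is needed. The classical
comparison loses the factor $q/p$. The proof extends the cubic majorant of
Frank--Ivanisvili \cite{FI26}, Xie--Zhang \cite{XZC26,XZ26} and Zhang
\cite{Zh26} to a majorant by a shifted $q$-th power.

We also obtain a universal quartic remainder, and we show that a finite
equality $A_p=A_q$ with $p<q$ forces both constants to be the inverse spectral
gap. As applications, every Yamabe metric of scalar curvature $R>0$ in
dimension $n$ satisfies the Bakry--\'Emery bound $A_2\leq(n-1)/R$, and we
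characterize the flat two-tori on which all Sobolev constants are given by the
spectral gap.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}

The inequalities of Poincar\'e, Beckner, Gross, Sobolev and Onofri belong to a
single family, indexed by an exponent $p\in[1,\infty]$. Their optimal constants
govern the relaxation and the hypercontractivity of Markov semigroups, and they
locate the onset of symmetry breaking in semilinear elliptic equations
\cite{Gro75,BGL14,DK17}.

On the round sphere, the whole family holds with one constant up to the
critical exponent. This was found in separate steps. The critical case is due
to Aubin \cite{Aub76} and, in dimension two, to Onofri \cite{Ono82}; the
logarithmic case to Mueller and Weissler \cite{MW82}; and the intermediate
cases to Bidaut-V\'eron and V\'eron \cite{BVV91} and Beckner \cite{Beck93}.
The history under a positive lower Ricci bound is similar
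\cite{Il83,BE85,BVV91}. Each of these treatments of the lower exponents goes
back to the geometry of the space. The subject of this paper is whether that is
necessary: does the inequality at one exponent, by itself, imply those at all
smaller exponents with the same constant? We have not seen this question
recorded as a formal conjecture, but to our knowledge it has remained
unanswered.

To state the results we fix some notation. Let $(X,\mu)$ be a probability
space. Let $\E$ be a symmetric Dirichlet form on the real space $L_2(\mu)$,
local or not, with $1\in D(\E)$ and $\E(1,1)=0$, and write $\E(f)=\E(f,f)$. Set
\begin{equation}\label{eq:Phi}
 \begin{gathered}
 \Phi_p(f)=\frac{\|f\|_p^2-\|f\|_2^2}{p-2},
 \qquad 1\leq p<\infty,\quad p\neq2,\\
 \Phi_2(f)=\frac12\Ent(f^2),
 \qquad
 \Phi_\infty(f)=2\log\int e^{f}\,d\mu-2\int f\,d\mu,
 \end{gathered}
\end{equation}
where $\Ent(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$. Let $\Dp$ be
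the cone of bounded nonnegative elements of $D(\E)$. We denote by $A_p$ the
least $A\geq0$ such that
\begin{equation}\label{eq:Sp}
 \Phi_p(f)\leq A\,\E(f),\qquad f\in\Dp,
\end{equation}
and put $A_p=\infty$ if there is none. Inequality \eqref{eq:Sp} then holds on
all of $D(\E)$; see the appendix. Since $\Phi_1=\Var$ on $\Dp$, we have
$A_1=1/\lambda_1$, where $\lambda_1$ is the spectral gap.

\subsection{Monotonicity of the sharp constants}

\begin{theorem}[Monotonicity]\label{thm:mono}
For every Dirichlet form as above,
\begin{equation}\label{eq:mono}
 A_p\leq A_q,\qquad 1\leq p\leq q\leq\infty.
\end{equation}
Moreover, $A_q=\lim_{p\uparrow q}A_p$ for every $q\in(1,\infty]$.
\end{theorem}

No smaller factor is possible in \eqref{eq:mono}, since $A_p=1/2$ for all
$p\in[1,\infty]$ on the unit two-sphere. The theorem also shows that the
logarithmic and subcritical inequalities quoted above are formal consequences
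of the critical ones.

The following comparisons are classical. Linearization gives $A_1\leq A_q$.
Beckner's semigroup argument gives $A_p\leq A_2$ for $p\leq2$
\cite{Beck89,ABD07}. For a general pair of exponents, H\"older's inequality
gives
\begin{equation}\label{eq:holder}
 A_p\leq\frac qp\,A_q;
\end{equation}
see \cite{LO00} for $q\leq2$ and \cite[Section~6.2]{BGL14} for $p=2$. This bound
is never tight on the sphere, and it is void at $q=\infty$.

The closest result is recent. Frank and Ivanisvili \cite{FI26} determined the
logarithmic Sobolev constant of the cycle by bounding the entropy integrand by
its cubic Taylor polynomial; a quintic bound had been used in \cite{FF24}. Xie
and Zhang \cite{XZC26,XZ26} developed this method for cyclic and free groups.
In his work on free orthogonal quantum groups, Zhang \cite{Zh26} applied a
cubic inequality to translates of a given element, extracted a centered
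third-moment estimate, and deduced the inequalities for $1\leq p\leq3$ from
Taylor polynomials with a free base point. His argument
\cite[Proposition~6.2 and Section~7]{Zh26} contains the case $q=3$ of
\eqref{eq:mono}. It is tied to that exponent: for $p>3$ the cubic lies on the
wrong side of $s^p$, and in high dimension $A_3$ is infinite.

We keep two features of that argument, the contact of third order and the free
base point, and we replace the cubic by a shifted power. For $s\geq0$ and
$\ell>0$, let
\begin{equation}\label{eq:Theta}
 \Theta_{p,\ell}(s)=\frac1{p-2}
 \Bigl(\frac2p\,\ell^{2-p}s^p+\frac{p-2}p\,\ell^2-s^2\Bigr),
\end{equation}
with the limiting value $s^2\log(s/\ell)-\frac12(s^2-\ell^2)$ at $p=2$. Then
$\Phi_p(f)$ is the minimum over $\ell$ of $\int\Theta_{p,\ell}(f)\,d\mu$, and
it is attained at $\ell=\|f\|_p$. Our scalar inequality is
\begin{equation}\label{eq:majorant-intro}
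 \Theta_{p,\ell}(s)\leq\Theta_{q,\ell+c}(s+c),
 \qquad c=\frac{q-p}{p-1}\,\ell,
 \qquad 1<p<q<\infty.
\end{equation}
This shift makes the two sides agree to third order at $s=\ell$. When $q=3$,
the right-hand side is exactly the cubic Taylor polynomial of the left-hand
side. For a given $f$ we choose $\ell$ so that $\|f+c\|_q=\ell+c$. Integrating
\eqref{eq:majorant-intro} then gives $\Phi_p(f)\leq\Phi_q(f+c)$, and $f+c$ has
the same energy as $f$. For $q=\infty$ the shifted power becomes an
exponential.

\subsection{A quartic remainder and strict monotonicity}

The difference between the two sides of \eqref{eq:majorant-intro} gives a
remainder that does not depend on the space.

\begin{theorem}[Universal remainder]\label{thm:remainder}
Let $1<p<q\leq\infty$. There is $c_{p,q}>0$, depending only on $p$ and $q$,
such that whenever $A_q<\infty$ and $0\neq f\in D(\E)$,
\begin{equation}\label{eq:remainder}
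 \Phi_p(f)+c_{p,q}\frac{\Var(|f|)^2}{\|f\|_2^2}\leq A_q\,\E(f).
\end{equation}
One may take $c_{2,q}=\frac{q-2}{12(q-1)}$ and $c_{2,\infty}=\frac1{12}$.
\end{theorem}

The power of the variance cannot be lowered, since on the sphere the deficit of
$1+tx_1$ is $O(t^4)$. Quartic remainders were known on spheres
\cite{Fra22,BDS24} and on cycles \cite{XZC26,CLL26}. Theorem~\ref{thm:remainder}
shows that one is present whenever the inequality holds with the same constant
at some larger exponent.

\begin{theorem}[Strict monotonicity]\label{thm:strict}
If $A_p=A_q<\infty$ for some $1\leq p<q\leq\infty$, then $A_p=1/\lambda_1$.
Consequently, if $\lambda_1>0$, there is $p_*\in[1,\infty]$ such that
$A_p=1/\lambda_1$ exactly for $p\leq p_*$, and beyond $p_*$ the function
$p\mapsto A_p$ is strictly increasing as long as it is finite.
\end{theorem}

\subsection{Yamabe metrics and flat tori}

Conformal geometry supplies sharp inequalities at the top exponent in
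situations where the lower ones were out of reach. On a closed connected
manifold we take for $\mu$ the normalized volume and put
$\E(f)=\int|\nabla f|^2\,d\mu$. A \emph{Yamabe metric} is one that minimizes the
total scalar curvature among conformal metrics of the same volume. Every
conformal class contains one, and its scalar curvature is constant \cite{LP87}.

\begin{theorem}[Yamabe metrics]\label{thm:yamabe}
Let $g$ be a Yamabe metric of scalar curvature $R>0$ on a closed connected
manifold of dimension $n\geq3$, and let $2^*=2n/(n-2)$. Then
$A_p\leq(n-1)/R$ for $1\leq p\leq2^*$, and for $0\neq f\in H^1$,
\begin{equation}\label{eq:yamabe-lsi}
 \Ent(f^2)+\frac2{3(n+2)}\frac{\Var(|f|)^2}{\|f\|_2^2}
 \leq\frac{2(n-1)}R\int|\nabla f|^2\,d\mu.
\end{equation}
For $p<2^*$, one has $A_p=(n-1)/R$ if and only if $\lambda_1=R/(n-1)$.
\end{theorem}

For Einstein metrics, the bound on $A_p$ is that of \cite{BE85,BVV91}. Here no
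assumption is made on the Ricci curvature. In this generality,
\eqref{eq:holder} gives the logarithmic Sobolev inequality only with an extra
factor $n/(n-2)$.

\begin{theorem}[Flat tori]\label{thm:tori}
Let $T$ be a flat two-dimensional torus of area $|T|$. Then
\[
 \frac1{\lambda_1}\leq A_p\leq
 \max\Bigl\{\frac1{\lambda_1},\frac{|T|}{8\pi}\Bigr\},
 \qquad 1\leq p<\infty.
\]
One has $A_p=1/\lambda_1$ for all these $p$ if and only if
$\lambda_1|T|\leq8\pi$.
\end{theorem}

The endpoint $p=\infty$ comes from the uniqueness theorem of Gu, Gui, Hu and Li
\cite{GGHL21} for the mean field equation; our contribution is the passage to
finite exponents. For comparison, the nonlinear flow method of \cite{DEL14}
bounds $A_p$ on a flat torus by a multiple of $1/\lambda_1$ that exceeds one
and grows with $p$.

\subsection{Organization}

Section~\ref{sect:prelim} collects elementary facts and the variational formula
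for $\Phi_p$. The majorant is proved in Section~\ref{sect:majorant}, and
Theorem~\ref{thm:mono} in Section~\ref{sect:mono}. Section~\ref{sect:sharper}
contains the proofs of Theorems~\ref{thm:remainder} and~\ref{thm:strict}, and
Section~\ref{sect:geometry} those of the geometric results. The appendix
removes the assumption that $f$ is bounded and nonnegative.

\section{Preliminaries}\label{sect:prelim}

\subsection{Dirichlet forms}

Outside the appendix, the only property of $\E$ that enters the proofs of
Theorems~\ref{thm:mono}--\ref{thm:strict} is
\begin{equation}\label{eq:affine}
 \E(af+b)=a^2\E(f),\qquad a>0,\quad b\in\R.
\end{equation}
Integrals without a displayed measure are taken with respect to $\mu$.

\begin{lemma}\label{lem:basic}
For every $q\in[1,\infty]$, one has $A_1\leq A_q$ and
$A_q\leq\liminf_{p\to q}A_p$.
\end{lemma}

\begin{proof}
Let $f\in\Dp$. Taylor expansion gives $\Phi_q(1+tf)=t^2\Var(f)+O(t^3)$ as
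$t\downarrow0$, for every $q\in[1,\infty]$. Together with \eqref{eq:affine},
this proves the first claim.

The function $p\mapsto\Phi_p(f)$ is continuous on $[1,\infty)$, which proves
the second claim for finite $q$. As $p\to\infty$,
\[
 \Bigl\|1+\frac fp\Bigr\|_p^2=1+\frac2p\log\int e^f+o(p^{-1}),
 \qquad
 \Bigl\|1+\frac fp\Bigr\|_2^2=1+\frac2p\int f+O(p^{-2}).
\]
Hence $p^2\Phi_p(1+f/p)\to\Phi_\infty(f)$, while $p^2\E(1+f/p)=\E(f)$. This
proves the second claim for $q=\infty$.
\end{proof}

\subsection{A variational formula}

The next lemma is a form of Young's inequality. It is used in the same way in
\cite[Section~6]{Zh26}, and for $p=2$ it is the usual variational formula for
the entropy.

\begin{lemma}\label{lem:variational}
Let $1<p<\infty$ and let $f\geq0$ be bounded and nonzero. Then
\begin{equation}\label{eq:variational}
 \Phi_p(f)=\min_{\ell>0}\int\Theta_{p,\ell}(f),
\end{equation}
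and the minimum is attained at $\ell=\|f\|_p$.
\end{lemma}

\begin{proof}
In all cases, including $p=2$, the derivative of the integral with respect to
$\ell$ is $\frac2p\ell\bigl(1-\ell^{-p}\|f\|_p^p\bigr)$. It changes sign from
negative to positive at $\ell=\|f\|_p$. At that point the integral equals
$\Phi_p(f)$.
\end{proof}

Taking $f$ constant, and then using continuity at $s=0$, we see that
$\Theta_{p,\ell}\geq0$.

\subsection{Normalized integrands}

It is convenient to index the family by
\[
 \eps=\frac1{p-1}\in[0,\infty),\qquad 1<p\leq\infty.
\]
For $1+\eps y>0$, define
\begin{equation}\label{eq:G-Psi}
 G_\eps(y)=\int_0^y(1+\eps t)^{1/\eps-2}\,dt,
 \qquad
 \Psi_\eps(y)=y^2+2\int_0^y(y-t)G_\eps(t)\,dt,
\end{equation}
where $G_0(y)=e^y-1$. For finite $p$,
\begin{equation}\label{eq:Theta-Psi}
 \Theta_{p,\ell}(s)=(\eps\ell)^2\,\Psi_\eps\Bigl(\frac{s-\ell}{\eps\ell}\Bigr).
\end{equation}
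Indeed, both sides vanish with their first derivatives at $s=\ell$, and both
have second derivative $2+2\frac{p-1}{p-2}\bigl((s/\ell)^{p-2}-1\bigr)$, which
is read as $2+2\log(s/\ell)$ when $p=2$. In particular, $\Psi_\eps$ is
nonnegative and extends continuously to $y=-1/\eps$. The exponents $p=2$, $3$
and $\infty$ give
\[
 \Psi_1(y)=(1+y)^2\log(1+y)-y-\frac{y^2}2,
 \qquad
 \Psi_{1/2}(y)=y^2+\frac{y^3}3,
\]
and $\Psi_0(y)=2(e^y-1-y)$. By \eqref{eq:G-Psi},
\begin{equation}\label{eq:Psi-zero}
 \Psi_\eps(y)=y^2+\frac{y^3}3+\frac{1-2\eps}{12}\,y^4+O(y^5),
 \qquad y\to0,
\end{equation}
so all members of the family have the same cubic Taylor polynomial. By
\eqref{eq:Theta} and \eqref{eq:Theta-Psi}, as $y\to\infty$,
\begin{equation}\label{eq:Psi-infinity}
 \Psi_\eps(y)\sim
 \begin{cases}
  y^2/(2-p),&1<p<2,\\
  y^2\log y,&p=2,\\
  C_p\,y^p\quad(C_p>0),&2<p<\infty,\\
  2e^y,&p=\infty.
 \end{cases}
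\end{equation}

\section{The shifted power majorant}\label{sect:majorant}

From now on we fix $1<p<q\leq\infty$ and put
\[
 \eps=\frac1{p-1},\qquad\delta=\frac1{q-1},\qquad D=\Psi_\delta-\Psi_\eps.
\]
Thus $0\leq\delta<\eps$, and $1+\delta y>0$ on $[-1/\eps,\infty)$. We also set
\[
 N(y)=(1+\delta y)^q\quad(q<\infty),\qquad N(y)=e^y\quad(q=\infty).
\]
By \eqref{eq:Theta-Psi}, the following lemma contains
\eqref{eq:majorant-intro}.

\begin{lemma}[Majorant]\label{lem:majorant}
For every $y\geq-1/\eps$ with $y\neq0$, one has $D(y)>0$.
\end{lemma}

\begin{proof}
Consider the first-order operators
\[
 \T_\eps K=(1+\eps y)K'-(1-\eps)K.
\]
The function $(1+\eps y)G_\eps'$ equals $1$ at the origin and has derivative
$(1-\eps)G_\eps'$. Hence $\T_\eps G_\eps=1$, and likewise $\T_\delta G_\delta=1$.
Moreover,
\[
 \T_\eps K-\T_\delta K=(\eps-\delta)(K+yK').
\]
Therefore $H=G_\delta-G_\eps$ satisfies
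\begin{equation}\label{eq:H-ode}
 \T_\delta H=(\eps-\delta)\bigl(G_\eps+yG_\eps'\bigr),\qquad H(0)=0,
\end{equation}
on $(-1/\eps,\infty)$. Since $G_\eps'>0$ and $G_\eps(0)=0$, the right-hand side
has the sign of $y$.

Let $w(y)=(1+\delta y)^{1/\delta-1}$, or $w(y)=e^y$ if $\delta=0$. Then $w>0$
and
\begin{equation}\label{eq:factor}
 \T_\delta K=(1+\delta y)\,w\,(K/w)'.
\end{equation}
It follows that $H/w$ is strictly decreasing for $y<0$ and strictly increasing
for $y>0$. Thus $H(y)>0$ for $y\neq0$. Finally, $D''=2H$ and $D(0)=D'(0)=0$. So
$D$ is strictly convex, with its minimum at the origin.
\end{proof}

The next estimates are needed only in Section~\ref{sect:sharper}.

\begin{lemma}\label{lem:quantitative}
Put $m(y)=\max\{1,1+\eps y\}$, and let $\eta>0$. There are constants
$\kappa,C>0$ depending only on $p,q$, and $C_\eta$ depending only on
$p,q,\eta$, such that for $y\geq-1/\eps$,
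\begin{align}
 D(y)&\geq\kappa\,\frac{y^4}{m(y)^2},\label{eq:D-lower}\\
 \Psi_\delta(y)&\leq(1+\eta)y^2+C_\eta D(y),\label{eq:Psi-upper}\\
 |N(y)-1-(1+\delta)y|&\leq C\,\Psi_\delta(y).\label{eq:N-upper}
\end{align}
If $p=2$, one may take $\kappa=(1-\delta)/6$.
\end{lemma}

\begin{proof}
All the functions involved are continuous on $[-1/\eps,\infty)$, and
$\Psi_\delta\geq D>0$ away from the origin. It therefore suffices to check the
three inequalities near $0$ and near $\infty$.

Near $0$, \eqref{eq:Psi-zero} gives $D(y)=\frac{\eps-\delta}6y^4+O(y^5)$ and
$\Psi_\delta(y)=y^2+O(y^3)$. Also $N(y)=1+(1+\delta)y+O(y^2)$. As $y\to\infty$,
\eqref{eq:Psi-infinity} shows that $\Psi_\eps/\Psi_\delta$ tends to $0$ if
$q\geq2$, and to $(2-q)/(2-p)<1$ if $q<2$. Hence $D$ is at least a fixed positive
multiple of $\Psi_\delta$ for large $y$. In the same range,
$\Psi_\delta(y)\geq y^2$ and $N=O(\Psi_\delta)$. This proves
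\eqref{eq:D-lower}--\eqref{eq:N-upper}.

Now let $p=2$, so that $\eps=1$ and \eqref{eq:H-ode} reads
\[
 \T_\delta H=(1-\delta)\Bigl(\log(1+y)+\frac y{1+y}\Bigr).
\]
For $y>0$ we have $H\geq0$, $\log(1+y)\geq y/(1+y)$ and $1+\delta y\leq1+y$.
Therefore $H'(y)\geq2(1-\delta)y/(1+y)^2$. For $-1<y<0$, put
$K=H-(1-\delta)y^2$. The bounds $\log(1+y)\leq y-y^2/2$ and
$y/(1+y)\leq y-y^2$ give
\begin{align*}
 \frac{\T_\delta K}{1-\delta}
 &=\log(1+y)+\frac y{1+y}-2y+(1-3\delta)y^2\\
 &\leq-\Bigl(\frac12+3\delta\Bigr)y^2<0.
\end{align*}
By \eqref{eq:factor} and $K(0)=0$, we get $K\geq0$ on $(-1,0)$. In both cases,
$H(t)\geq(1-\delta)t^2/m(y)^2$ for $t$ between $0$ and $y$. Consequently,
\[
 D(y)=2\int_0^y(y-t)H(t)\,dt\geq\frac{1-\delta}6\,\frac{y^4}{m(y)^2}.
 \qedhere
\]
\end{proof}

\section{The choice of base point and monotonicity}\label{sect:mono}

We choose the base point so that the upper side of the majorant is at its
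minimum in Lemma~\ref{lem:variational}. The lower side is then bounded below by
$\Phi_p(f)$, whatever the base point may be.

\begin{proposition}\label{prop:key}
Suppose that $A_q<\infty$, and let $0\neq f\in\Dp$. There is $\ell>0$ such that
the function $Y=(f-\ell)/(\eps\ell)$ satisfies
\begin{equation}\label{eq:normalization}
 \int N(Y)=1
\end{equation}
and
\begin{equation}\label{eq:key}
 \frac{\Phi_p(f)}{(\eps\ell)^2}+\int D(Y)
 \leq\int\Psi_\delta(Y)
 \leq A_q\,\E(Y)=\frac{A_q\,\E(f)}{(\eps\ell)^2}.
\end{equation}
\end{proposition}

\begin{proof}
For every $\ell>0$, the function $Y_\ell=(f-\ell)/(\eps\ell)$ is bounded and
$Y_\ell\geq-1/\eps$. The integral $\int N(Y_\ell)$ is continuous in $\ell$. It
tends to $\infty$ as $\ell\downarrow0$, because $f\neq0$. As $\ell\to\infty$,
it tends to $N(-1/\eps)<1$. Hence \eqref{eq:normalization} holds for some
$\ell$, which we fix.

By Lemma~\ref{lem:variational} and \eqref{eq:Theta-Psi},
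\[
 \Phi_p(f)\leq\int\Theta_{p,\ell}(f)=(\eps\ell)^2\int\Psi_\eps(Y).
\]
Since $\Psi_\eps+D=\Psi_\delta$, this is the first inequality in
\eqref{eq:key}.

For the second, suppose first that $q<\infty$. The function $F=1+\delta Y$
belongs to $\Dp$, and \eqref{eq:normalization} says that $\|F\|_q=1$. We apply
the equality case of Lemma~\ref{lem:variational} and then
\eqref{eq:Theta-Psi}, both with exponent $q$ and base point $1$. This gives
\[
 \delta^2\int\Psi_\delta(Y)=\int\Theta_{q,1}(F)=\Phi_q(F)
 \leq A_q\,\E(F)=\delta^2A_q\,\E(Y).
\]
If $q=\infty$, then $\int e^Y=1$, and so
\[
 \int\Psi_0(Y)=-2\int Y=\Phi_\infty(Y)\leq A_\infty\,\E(Y).
\]
In the last step we used that $Y+1/\eps\in\Dp$ and that neither side changes
when a constant is added to $Y$. The final equality in \eqref{eq:key} is
\eqref{eq:affine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The case $p=1$ is in Lemma~\ref{lem:basic}. For $1<p<q$ we may assume that
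$A_q<\infty$. By Lemma~\ref{lem:majorant}, $\int D(Y)\geq0$ in \eqref{eq:key}.
Therefore $\Phi_p(f)\leq A_q\E(f)$ for all $f\in\Dp$, which means that
$A_p\leq A_q$. Combining this with the second claim of Lemma~\ref{lem:basic}
gives $A_q=\lim_{p\uparrow q}A_p$.
\end{proof}

\begin{remark}
The shift cannot be dispensed with. For a fixed nonconstant $f\in\Dp$, the
quantity $\Phi_p(f)$ is positive and tends to $0$ as $p\to\infty$, so it is not
increasing in $p$. Constant shifts also play a role in Rothaus's lemma
\cite{Rot85} and in the work of Bobkov and G\"otze \cite{BG99}, where the
constants are compared up to numerical factors.
\end{remark}

\section{Sharper forms of the comparison}\label{sect:sharper}

The Cauchy--Schwarz step in the next proof follows the one used on cycles by
Xie and Zhang \cite{XZC26}.

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
By Proposition~\ref{prop:closure}, it is enough to consider $0\neq f\in\Dp$.
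Take $\ell$ and $Y$ from Proposition~\ref{prop:key}, and put
\[
 a=\int f,\qquad b=\|f\|_2,\qquad V=\Var(f)=b^2-a^2,\qquad W=\int(f-\ell)^2.
\]
Since $m(Y)=\max\{\ell,f\}/\ell$, \eqref{eq:D-lower} and Cauchy--Schwarz give
\begin{equation}\label{eq:CS}
 (\eps\ell)^2\int D(Y)
 \geq\frac\kappa{\eps^2}\int\frac{(f-\ell)^4}{\max\{\ell,f\}^2}
 \geq\frac\kappa{\eps^2}\,\frac{W^2}{\ell^2+b^2}.
\end{equation}
We have two lower bounds for $W$, namely
\[
 W-V=(a-\ell)^2\geq0,\qquad b^2W-\ell^2V=(b^2-a\ell)^2\geq0.
\]
Multiplying them gives $W^2\geq\ell^2V^2/b^2$, and squaring the first gives
$W^2\geq V^2$. Hence $2W^2\geq(\ell^2+b^2)V^2/b^2$. Inserting this in
\eqref{eq:CS} and using \eqref{eq:key}, we obtain \eqref{eq:remainder} with
$c_{p,q}=\kappa/(2\eps^2)$. For $p=2$, Lemma~\ref{lem:quantitative} gives
$c_{2,q}=(1-\delta)/12$, which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
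Let $A=A_p=A_q<\infty$. As $A_1\leq A$, we must show that $A\leq A_1$, and we
may assume that $p>1$ and $A>0$. Choose $f_j\in\Dp$ with $\E(f_j)>0$ and
$\Phi_p(f_j)/\E(f_j)\to A$. Let $Y_j$ be given by Proposition~\ref{prop:key},
and put
\[
 e_j=\E(Y_j),\qquad v_j=\int Y_j^2.
\]
By \eqref{eq:key},
\begin{equation}\label{eq:near-equality}
 \int D(Y_j)=o(e_j),\qquad\int\Psi_\delta(Y_j)=(A+o(1))\,e_j.
\end{equation}
Since $\eta$ is arbitrary in \eqref{eq:Psi-upper}, it follows that
\begin{equation}\label{eq:v-lower}
 v_j\geq(A-o(1))\,e_j.
\end{equation}
In particular, $\int D(Y_j)=o(v_j)$. On the other hand, \eqref{eq:D-lower},
Cauchy--Schwarz and $m(y)^2\leq2+2\eps^2y^2$ give
\[
 \int D(Y_j)\geq\frac{\kappa v_j^2}{2+2\eps^2v_j}.
\]
Therefore $v_j\to0$, and then $e_j\to0$ by \eqref{eq:v-lower}.

It remains to control the means. By \eqref{eq:normalization},
\eqref{eq:N-upper} and \eqref{eq:near-equality},
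\[
 (1+\delta)\Bigl|\int Y_j\Bigr|
 =\Bigl|\int\bigl(N(Y_j)-1-(1+\delta)Y_j\bigr)\Bigr|=O(e_j).
\]
Thus $\Var(Y_j)=v_j-O(e_j^2)\geq(A-o(1))e_j$. Since
\[
 \frac{\Var(Y_j)}{e_j}=\frac{\Var(f_j)}{\E(f_j)}\leq A_1,
\]
we conclude that $A\leq A_1$.

By Theorem~\ref{thm:mono}, the set of $p$ with $A_p=A_1$ is a closed interval
$[1,p_*]$. If $p_*\leq p<q$ and $A_q<\infty$, then $A_q>A_1$, so the first part
excludes $A_p=A_q$.
\end{proof}

\begin{remark}[Other energies]\label{rem:other}
For $f\in\Dp$, the arguments above use only the distribution of $f$ and
\eqref{eq:affine}. They therefore apply to any nonnegative functional with that
property, such as $\|\nabla f\|_r^2$ or a Finsler energy, provided that $A_p$
is defined by \eqref{eq:Sp}. By functional calculus, they also apply to
positive elements of a von Neumann algebra with a faithful normal tracial
state, which is the setting of \cite{XZ26,Zh26}.
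\end{remark}

\section{Yamabe metrics and flat tori}\label{sect:geometry}

\begin{proof}[Proof of Theorem~\ref{thm:yamabe}]
To say that $g$ is a Yamabe metric is to say that constants minimize the Yamabe
quotient \cite{LP87}. With respect to the normalized volume, this reads
\[
 R\,\|f\|_{2^*}^2\leq\frac{4(n-1)}{n-2}\int|\nabla f|^2\,d\mu+R\,\|f\|_2^2,
 \qquad f\in H^1.
\]
Since $2^*-2=4/(n-2)$, it follows that $A_{2^*}\leq(n-1)/R$.
Theorem~\ref{thm:mono} gives the same bound for all $p\leq2^*$.
Theorem~\ref{thm:remainder} with $q=2^*$ gives \eqref{eq:yamabe-lsi}, because
$(2^*-2)/(2^*-1)=4/(n+2)$.

If $A_p=(n-1)/R$ for some $p<2^*$, then $A_p=A_{2^*}$, and
Theorem~\ref{thm:strict} yields $\lambda_1=R/(n-1)$. The converse follows from
$1/\lambda_1\leq A_p\leq(n-1)/R$.
\end{proof}

\begin{remark}\label{rem:perelman}
The equality case occurs for the round sphere. It also occurs for
$S^1(1/\sqrt{n-2})\times S^{n-1}$, which is a Yamabe metric by \cite{Sch89} and
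is not Einstein. By Gross's theorem \cite{Gro75}, \eqref{eq:yamabe-lsi} shows
that the heat semigroup of any Yamabe metric with $R>0$ is a contraction from
$L_r$ to $L_s$, $1<r\leq s<\infty$, as soon as
\[
 t\geq\frac{n-1}{2R}\log\frac{s-1}{r-1}.
\]
\end{remark}

For tori we use the following result of Gu, Gui, Hu and Li \cite{GGHL21}, which
confirmed a conjecture of Lin and Lucia \cite{LL06}. If $T$ is a flat two-torus
and $0<\rho\leq\min\{8\pi,\lambda_1|T|\}$, then every solution of
\begin{equation}\label{eq:mean-field}
 \Delta u+\rho\Bigl(\frac{e^u}{\int_Te^u\,dx}-\frac1{|T|}\Bigr)=0
\end{equation}
is constant.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
We claim that
\begin{equation}\label{eq:torus-onofri}
 A_\infty=\max\Bigl\{\frac1{\lambda_1},\frac{|T|}{8\pi}\Bigr\}.
\end{equation}
Let $0<\rho<\min\{8\pi,\lambda_1|T|\}$. By the Moser--Trudinger inequality
\cite{Fon93}, the functional
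\[
 J_\rho(u)=\int_T|\nabla u|^2\,dx-\rho\,\Phi_\infty(u)
\]
is coercive and weakly lower semicontinuous on the mean-zero functions in
$H^1(T)$. A minimizer solves \eqref{eq:mean-field}, and so it is constant. Thus
$J_\rho\geq0$, that is, $A_\infty\leq|T|/\rho$. Letting $\rho$ increase gives
the upper bound in \eqref{eq:torus-onofri}.

For the lower bound we already know that $A_\infty\geq1/\lambda_1$. On an
embedded disc $\{|x|<r_0\}$, let $u_k=4\min\{\log(r_0/|x|),k\}$, and extend
$u_k$ by zero. Then $\E(u_k)=32\pi k/|T|$ and $\int u_k=O(1)$. Integrating over
$\{|x|<r_0e^{-k}\}$ gives $\log\int e^{u_k}\geq2k-O(1)$. Hence
$\Phi_\infty(u_k)\geq4k-O(1)$, and $A_\infty\geq|T|/(8\pi)$. This proves
\eqref{eq:torus-onofri}.

By Theorem~\ref{thm:mono}, $A_p$ increases from $1/\lambda_1$ and converges to
$A_\infty$ as $p\to\infty$. Both assertions follow.
\end{proof}

\begin{remark}[Neumann problems]\label{rem:neumann}
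Even reflection maps functions on a rectangle with sides $a\geq b$ to functions
on a torus with sides $2a$ and $2b$. Both spaces have spectral gap $\pi^2/a^2$.
Theorem~\ref{thm:tori} therefore gives $A_p=a^2/\pi^2$ on the rectangle for
every $p$, provided that $a/b\geq\pi/2$.

On a bounded smooth domain, and for subcritical $p>2$, the constant $1$ is a
least-energy solution of the Neumann problem $-\Delta u+u=u^{p-1}$ exactly when
$(p-2)A_p\leq1$. Bonheure, Grumiau and Troestler
\cite[Conjecture~6.1(a)]{BGT16} conjectured that on balls this happens exactly
when $p-2\leq\lambda_1$. As the radius varies,this amounts to $A_p=1/\lambda_1$ for all subcritical $p$. By
Theorem~\ref{thm:mono}, the conjecture in dimension $n$ is equivalent to the
single identity $A_q=1/\lambda_1$, with $q=2^*$ if $n\geq3$ and $q=\infty$ if
$n=2$. We do not prove that identity here.
\end{remark}

\appendix
\section{Extension to the form domain}

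\begin{proposition}[Truncation]\label{prop:closure}
If \eqref{eq:Sp} or \eqref{eq:remainder} holds for all nonzero $f\in\Dp$, then
it holds for all nonzero $f\in D(\E)$.
\end{proposition}

\begin{proof}
Let $f\in D(\E)$, and suppose first that $p<\infty$. By the Markov property
\cite{FOT11}, the functions $f_k=\min\{|f|,k\}$ belong to $\Dp$ and satisfy
$\E(f_k)\leq\E(f)$. Monotone convergence gives $\|f_k\|_r\to\|f\|_r$ for every
finite $r$, and hence $\Var(f_k)\to\Var(|f|)$. The function $s^2\log s^2$ is
bounded below, and it is increasing on $[1,\infty)$. So we also have
$\Ent(f_k^2)\to\Ent(f^2)$. Both inequalities therefore pass to the limit.

For $p=\infty$, let $f_k=\max\{-k,\min\{f,k\}\}$. Then $f_k+k\in\Dp$, and
\[
 \Phi_\infty(f_k)=\Phi_\infty(f_k+k)\leq A\,\E(f_k)\leq A\,\E(f).
\]
Since $\int f_k\to\int f$, Fatou's lemma gives $\Phi_\infty(f)\leq A\,\E(f)$.
\end{proof}

\begin{thebibliography}{GGHL21}

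\bibitem[ABD07]{ABD07}
A.~Arnold, J.-P.~Bartier and J.~Dolbeault,
\emph{Interpolation between logarithmic Sobolev and Poincar\'e inequalities},
Commun. Math. Sci. \textbf{5} (2007), 971--979.

\bibitem[Aub76]{Aub76}
T.~Aubin,
\emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe
concernant la courbure scalaire},
J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem[BE85]{BE85}
D.~Bakry and M.~\'Emery,
\emph{Diffusions hypercontractives},
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985,
177--206.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil and M.~Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[Bec89]{Beck89}
W.~Beckner,
\emph{A generalized Poincar\'e inequality for Gaussian measures},
Proc. Amer. Math. Soc. \textbf{105} (1989), 397--400.

\bibitem[Bec93]{Beck93}
W.~Beckner,
\emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger
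inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

\bibitem[BVV91]{BVV91}
M.-F.~Bidaut-V\'eron and L.~V\'eron,
\emph{Nonlinear elliptic equations on compact Riemannian manifolds and
asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem[BG99]{BG99}
S.~G.~Bobkov and F.~G\"otze,
\emph{Exponential integrability and transportation cost related to logarithmic
Sobolev inequalities}, J. Funct. Anal. \textbf{163} (1999), 1--28.

\bibitem[BGT16]{BGT16}
D.~Bonheure, C.~Grumiau and C.~Troestler,
\emph{Multiple radial positive solutions of semilinear elliptic problems with
Neumann boundary conditions}, Nonlinear Anal. \textbf{147} (2016);
arXiv:1603.05610.

\bibitem[BDS24]{BDS24}
G.~Brigati, J.~Dolbeault and N.~Simonov,
\emph{Logarithmic Sobolev and interpolation inequalities on the sphere:
constructive stability results},
Ann. Inst. H. Poincar\'e C \textbf{41} (2024); arXiv:2211.13180.

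\bibitem[CLL26]{CLL26}
L.~Chen, N.~Lam and G.~Lu,
\emph{Sharp uniform stability of the logarithmic Sobolev inequality on finite
cycles and stability of the cubic Sobolev inequality}, arXiv:2610.05347.

\bibitem[DEL14]{DEL14}
J.~Dolbeault, M.~J.~Esteban and M.~Loss,
\emph{Nonlinear flows and rigidity results on compact manifolds},
J. Funct. Anal. \textbf{267} (2014), 1338--1363.

\bibitem[DK17]{DK17}
J.~Dolbeault and M.~Kowalczyk,
\emph{Uniqueness and rigidity in nonlinear elliptic equations, interpolation
inequalities, and spectral estimates},
Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017), 949--977.

\bibitem[FF24]{FF24}
O.~Faust and H.~Fawzi,
\emph{Sum-of-squares proofs of logarithmic Sobolev inequalities on finite
Markov chains}, IEEE Trans. Inform. Theory \textbf{70} (2024).

\bibitem[Fon93]{Fon93}
L.~Fontana,
\emph{Sharp borderline Sobolev inequalities on compact Riemannian manifolds},
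Comment. Math. Helv. \textbf{68} (1993), 415--454.

\bibitem[Fra22]{Fra22}
R.~L.~Frank,
\emph{Degenerate stability of some Sobolev inequalities},
Ann. Inst. H. Poincar\'e C \textbf{39} (2022), 1459--1484.

\bibitem[FI26]{FI26}
R.~L.~Frank and P.~Ivanisvili,
\emph{The sharp log Sobolev inequality on finite cycles}, arXiv:2605.29035.

\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima and M.~Takeda,
\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter,
2011.

\bibitem[Gro75]{Gro75}
L.~Gross, \emph{Logarithmic Sobolev inequalities},
Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem[GGHL21]{GGHL21}
G.~Gu, C.~Gui, Y.~Hu and Q.~Li,
\emph{Uniqueness and symmetry for the mean field equation on arbitrary flat
tori}, Int. Math. Res. Not. IMRN (2021).

\bibitem[Ili83]{Il83}
S.~Ilias,
\emph{Constantes explicites pour les in\'egalit\'es de Sobolev sur les
vari\'et\'es riemanniennes compactes},
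Ann. Inst. Fourier \textbf{33} (1983), 151--165.

\bibitem[LO00]{LO00}
R.~Lata{\l}a and K.~Oleszkiewicz,
\emph{Between Sobolev and Poincar\'e}, Geometric Aspects of Functional
Analysis, Lecture Notes in Math. 1745, Springer, 2000, 147--168.

\bibitem[LP87]{LP87}
J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem},
Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem[LL06]{LL06}
C.-S.~Lin and M.~Lucia,
\emph{Uniqueness of solutions for a mean field equation on torus},
J. Differential Equations \textbf{229} (2006), 172--185.

\bibitem[MW82]{MW82}
C.~E.~Mueller and F.~B.~Weissler,
\emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials
and on the $n$-sphere}, J. Funct. Anal. \textbf{48} (1982), 252--283.

\bibitem[Ono82]{Ono82}
E.~Onofri,
\emph{On the positivity of the effective action in a theory of random
surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.

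\bibitem[Rot85]{Rot85}
O.~S.~Rothaus,
\emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev
inequalities}, J. Funct. Anal. \textbf{64} (1985), 296--313.

\bibitem[Sch89]{Sch89}
R.~Schoen,
\emph{Variational theory for the total scalar curvature functional for
Riemannian metrics and related topics}, Topics in Calculus of Variations,
Lecture Notes in Math. 1365, Springer, 1989, 120--154.

\bibitem[XZ26a]{XZC26}
X.~Xie and H.~Zhang,
\emph{Sharp log-Sobolev inequalities and quartic stability on finite cyclic
groups}, arXiv:2606.02847.

\bibitem[XZ26b]{XZ26}
X.~Xie and H.~Zhang,
\emph{Sharp hypercontractivity for free group von Neumann algebras},
arXiv:2606.03423.

\bibitem[Zha26]{Zh26}
H.~Zhang,
\emph{Sharp hypercontractivity for free orthogonal quantum groups of Kac type},
arXiv:2606.29694.

\end{thebibliography}

\end{document}
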